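\documentclass{article}

\usepackage[top=2.2cm,bottom=2.2cm,left=2.4cm,right=2.4cm,a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{nntheorem}{Theorem}

\newcommand{\val}{\mathrm{val}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Random spheres are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melonic graphs form an exactly solvable family of triangulated spheres, and one would like to extend their solution to the sum over all spheres. We show that there is an algorithmic obstruction. In dimension two, the critical cosmological constant is computable for every local action. From dimension three on, if it is finite, no algorithm computes it as a function of the action, even for arbitrarily weak corrections to a given action. From dimension five on, it is infinite or uncomputable for every single action, including the Einstein--Hilbert action.
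\end{abstract}

\section{Introduction}

Tensor models were introduced in order to do for dimension $D\geq3$ what matrix models had done for surfaces, namely to sum over triangulations and extract a continuum limit \cite{ADJ}. At leading order in $1/N$, colored tensor models retain only the melonic graphs. These can be counted exactly \cite{BGRR}, and Gurau and Ryan identified their geometry as that of branched polymers \cite{GR}. A tree is a poor model of space. The natural response is to enlarge the sum, from melonic spheres to all spheres, and from the Einstein--Hilbert action to actions with further local terms.

Any such program starts from one number, the exponential growth rate $\kappa$ of the partition function with the volume. It is the critical cosmological constant, to which one must tune in order to reach a continuum limit. It is known in closed form for melons and for planar maps. For the sum over all spheres with $D\geq3$, even its finiteness, the \emph{entropy bound}, is a long-standing question \cite{DJ,Gromov,CP,DP}. Numerical work assumes this bound and estimates $\kappa$.

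Geroch and Hartle asked whether quantum gravity might predict a measurable number that no algorithm can compute \cite{GH}. Nabutovsky and Ben-Av then showed that the number of triangulations of a suitable four-manifold is not a computable function of the volume \cite{NB}. Their result concerns exact counts at finite volume, and leaves open whether thermodynamic quantities are affected. There is reason to expect that they are not. For a finite-range spin system on $\mathbb{Z}^D$, the free energy is always computable, even though questions such as the existence of a spectral gap for quantum lattice systems are undecidable \cite{CPW}.

In this paper we show that the thermodynamics of random spheres is affected, and that the answer depends on the dimension. All actions have finitely many rational couplings, and no configuration is forbidden.
\begin{itemize}
\item[-] For $D=2$, a single algorithm computes $\kappa$ for every local action (Theorem \ref{th:two}).
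\item[-] For $D\geq3$, either $\kappa$ is infinite for all actions or no such algorithm exists, even for the actions in an arbitrarily small neighborhood of a given one. At zero temperature, the second alternative holds unconditionally (Theorem \ref{th:three}). This covers the three-sphere, for which the recognition problem is decidable, and the four-sphere.
\item[-] For $D\geq5$ and every individual action, $\kappa$ is infinite or uncomputable (Theorem \ref{th:five}). If the entropy bound holds, the limiting density of melons in a uniformly random sphere exists and is an uncomputable number (Corollary \ref{cor:melons}). For spheres with small separators, a class that contains the melons, no hypothesis is needed (Theorem \ref{th:thin}).
\end{itemize}
Thus the solution of the melonic sector cannot be extended to an effective solution of the full theory. Let us also state what is not achieved. We do not prove the entropy bound, we do not exhibit a new continuum limit, and we do not decide whether $\kappa$ is computable for the pure Einstein--Hilbert action when $D=3$ or $4$.

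The negative results rest on two undecidability theorems. The first, due to Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}, comes from their disproof of the Aldous--Lyons conjecture and concerns local statistics of finite graphs. We show that spheres of dimension at least three can reproduce all of these statistics at a negligible cost in free energy. The second is Novikov's theorem on the recognition of spheres \cite{VKF,Nab}. We combine it with the pattern and ratio arguments that Kesten devised for self-avoiding walks \cite{Kesten}.

Section \ref{sec:setup} introduces colored spheres, their actions and the critical point. Section \ref{sec:two} treats dimension two, Section \ref{sec:three} dimensions three and higher, and Section \ref{sec:five} dimensions five and higher. Appendix \ref{app:density} contains the proof that the density of melons converges.

\section{Colored spheres and melonic graphs}
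\label{sec:setup}

\subsection{Colored graphs}

Let $D\geq2$. A \textbf{graph} is a finite connected bipartite multigraph, with white and black vertices and with edges colored by $\{0,\dots,D\}$, such that every vertex meets exactly one edge of each color. Its \textbf{size} $|G|$ is the number of white vertices. It is \textbf{rooted} if one white vertex is distinguished. Isomorphisms preserve all colors, so rooted graphs have no non-trivial automorphisms. The \textbf{faces} of $G$ are its bicolored cycles, and $F(G)$ is their number. Every edge lies on $D$ faces.

One associates a $D$-simplex to each vertex and glues these along the edges \cite{FGG}. This is the dual triangulation, and its $(D-2)$-simplices correspond to the faces. If it is a manifold, its fundamental group is that of the complex obtained from $G$ by filling every face with a disc. One calls $G$ a \textbf{sphere} if its dual is piecewise linearly (PL) homeomorphic to $S^D$. By Pachner's theorem \cite{Pachner}, applied to the barycentric subdivision, an algorithm can list all spheres, although not necessarily in order of size.

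Conversely, consider a regular PL cell decomposition of a closed connected orientable $D$-manifold. Its barycentric subdivision, with vertices colored by the dimensions of the cells, is dual to a graph, which one calls a \textbf{flag graph}.

\begin{lemma}\label{lem:flag}
A flag graph has no multiple edges, and it remains connected when any two edges are deleted.
\end{lemma}
\noindent{\bf Proof:} The dual is a simplicial complex. Two $D$-simplices sharing two facets would have the same vertices, which proves the first claim. A face crosses any cut an even number of times. Hence there is no bridge, and two edges forming a cut would lie on the same $D\geq2$ faces. Their dual $(D-1)$-simplices would then have the same vertices. \hfill$\Box$

\subsection{Insertions}

Let $u\bar u$ be an edge of color $i$ in $G$, with $u$ white. Let $H$ be rooted at $v$, and let $v\bar v$ be its edge of color $i$ at $v$. The \textbf{insertion} of $H$ along $u\bar u$ replaces these two edges by the edges $u\bar v$ and $v\bar u$, again of color $i$. The resulting graph $G\circ H$ has $F(G)+F(H)-D$ faces. For manifolds, its dual is the connected sum of the two duals. In particular, spheres are closed under insertion.

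Inserting the two-vertex graph creates an \textbf{elementary melon}, that is, a pair of vertices joined by exactly $D$ edges. The \textbf{melonic graphs} are those generated from the two-vertex graph in this way.

An \textbf{ensemble} is a family of spheres that can be listed by an algorithm, contains the two-vertex graph and is closed under insertion. Unless stated otherwise, the ensemble is that of all spheres.

\subsection{Actions and the critical point}

An \textbf{action} is a function of the form
\begin{equation}
S(G)=-a\,F(G)+\sum_{v\in G}\varphi\big(B_R(G,v)\big)\;,
\end{equation}
where $a\in\mathbb{Q}$, $B_R(G,v)$ is the ball of radius $R$ around $v$, and $\varphi$ is a rational-valued function on the finitely many possible balls. The first term is the Einstein--Hilbert action of the equilateral triangulation, up to a volume term. The second represents higher-curvature corrections. An action is specified by finitely many data, and from these one can compute a rational constant $c=c(S)$ such that
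\begin{equation}\label{eq:local}
|S(G)|\leq c\,|G|\;,\qquad |S(G\circ H)-S(G)-S(H)|\leq c\;.
\end{equation}
Indeed, an insertion only alters the balls that contain one of the four vertices involved.

The partition function and its zero-temperature counterpart are
\begin{equation}
Z_n(S)=\sum_{|G|=n}e^{-S(G)}\;,\qquad Z_n^0(S)=\max_{|G|=n}e^{-S(G)}\;,
\end{equation}
where $G$ runs over the rooted members of the ensemble. Both can be approximated from below by an algorithm.

\begin{lemma}\label{lem:fekete}
The \textbf{critical point} $\kappa(S)=\lim_n n^{-1}\log Z_n(S)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{eq:sup}
\kappa(S)=\sup_{n\geq1}\frac{\log Z_n(S)-c}{n}\;.
\end{equation}
The same holds for $\kappa^0(S)=\lim_n n^{-1}\log Z^0_n(S)$, which is always finite.
\end{lemma}
\noindent{\bf Proof:} Insert $H$ along the edge of color $0$ at the root $u$ of $G$, and keep $u$ as the root. Once $u\bar v$ is deleted, the edge $v\bar u$ is a bridge separating $\bar v$ from $u$. The bridges separating two given vertices cut off nested sets, so this one is identified by $|H|$. For given sizes, the map $(G,H)\mapsto G\circ H$ is therefore injective. By \eqref{eq:local}, the sequences $\log Z_n-c$ and $\log Z^0_n-c$ are superadditive, and Fekete's lemma applies. \hfill$\Box$

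\medskip
By \eqref{eq:local}, $\kappa(S)$ is finite either for all actions or for none. The \textbf{entropy bound} is the statement that it is finite for the ensemble of all spheres. A real number is \textbf{computable} if an algorithm approximates it to any prescribed precision. By \eqref{eq:sup}, $\kappa$ can always be approximated from below. The question is whether one can ever know that the approximation is good.

\subsection{The density of melons}

The critical point can be read off from the local geometry. Let $M(G)$ be the number of elementary melons in $G$.

\begin{lemma}\label{lem:density}
Assume the entropy bound and let $S=-aF$. If $G$ is a rooted sphere of size $n$, drawn with probability proportional to $e^{-S(G)}$, then $M(G)/n$ converges in probability to
\begin{equation}
\mu=(D+1)\,e^{aD(D-1)/2-\kappa(S)}\;.
\end{equation}
\end{lemma}
\noindent{\bf Proof:} See Appendix \ref{app:density}. \hfill$\Box$

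\section{Dimension two}
\label{sec:two}

For $D=2$, the spheres are the graphs with $F(G)=|G|+2$. They are planar, with an embedding determined by the colors. Thus $Z_n$ is computable, and it grows at most exponentially because there are at most $12^b$ rooted planar maps with $b$ edges \cite{Tutte}. The missing upper approximations to $\kappa$ come from cutting a large sphere into small ones.

\begin{lemma}\label{lem:cap}
Let $P$ be a connected induced subgraph of a two-sphere, with $h$ edges leaving it. Then $P$ is an induced subgraph of a two-sphere having at most $2h$ further vertices.
\end{lemma}
\noindent{\bf Proof:} The triangles of $P$, glued along the edges of $P$, form a sphere with holes. The holes are polygons of total length $h$, with vertices properly colored by $0,1,2$. Consider a hole of length $\ell$ and one of its vertices of color $0$. If the two neighbors of this vertex have different colors, cover its two sides by one triangle. Otherwise, cover them by two triangles sharing a new edge. Doing this at every vertex of color $0$ uses at most $\ell$ triangles. It leaves a polygon of length at most $\ell$ with colors $1$ and $2$, which one fills by a cone with apex of color $0$. \hfill$\Box$

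\begin{theorem}\label{th:two}
For $D=2$, there is an algorithm that computes $\kappa(S)$ to any prescribed precision, given the action $S$.
\end{theorem}
\noindent{\bf Proof:} Let $0<\epsilon<1/10$. By the planar separator theorem \cite{LT}, there is an explicit constant $A$ with the following property. Any two-sphere $G$ of size $n$ splits into connected pieces $P_1,\dots,P_k$, each with at most $A/\epsilon^2$ vertices, such that only $b\leq\epsilon n$ edges join different pieces. Take $n$ large, so that $2\leq k\leq b+1$.

Complete $P_i$ to a rooted sphere $G_i$ of size $n_i$, using Lemma \ref{lem:cap}. Then $n_i\leq 4A/\epsilon^2$ and $n\leq\sum_i n_i\leq n+2b$. Only $O(b)$ balls have changed, so $S(G)=\sum_iS(G_i)+O(b)$. Here and below, the implied constants are computable from $S$.

In each piece, distinguish one outgoing half-edge, and from it construct a spanning tree of the piece by a fixed rule. Contracting these trees and deleting the other edges inside the pieces yields a planar map $Q$ with $b$ edges. The cyclic order of the half-edges at a vertex of $Q$ is determined by the corresponding piece and its distinguished half-edge. Hence $G$ can be recovered from the $G_i$, listed in an order fixed by $Q$, together with:
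\begin{itemize}
\item[-] the map $Q$, rooted, with its $k$ distinguished half-edges;
\item[-] the positions in the $G_i$ of the at most $4b$ added vertices, of the $k$ distinguished half-edges, and of the root of $G$.
\end{itemize}
For large $n$, these data and the sizes $n_i$ can be chosen in $\exp O(n\,\epsilon\log\epsilon^{-1})$ ways. Put
\begin{equation}
\kappa_\epsilon=\max_{m\leq 4A/\epsilon^2}\frac{\log Z_m-c}{m}\;,
\end{equation}
which is $O(1)$. Since $Z_{n_i}\leq e^{\kappa_\epsilon n_i+c}$, one obtains $\log Z_n\leq\kappa_\epsilon n+O(n\,\epsilon\log\epsilon^{-1})$. Together with \eqref{eq:sup}, this gives
\begin{equation}
\kappa_\epsilon\leq\kappa\leq\kappa_\epsilon+O(\epsilon\log\epsilon^{-1})\;,
\end{equation}
and $\kappa_\epsilon$ is computable. \hfill$\Box$

\section{Dimension three and higher}
\label{sec:three}

The argument above fails for $D\geq3$, because a sphere may contain a long slab whose cross-section is as complicated as an arbitrary graph. We use such slabs to turn the computation of $\kappa$ into a problem about finite permutation actions.

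\subsection{Tests}

A \textbf{test} $T$ consists of a finite set $\Sigma$, a finite set $\cK$ of words in the free group $\mathbb{F}_\Sigma$, and a function $f$ from the subsets of $\cK$ to $\mathbb{Q}\cap[0,1]$. For a right action $\sigma$ of $\mathbb{F}_\Sigma$ on a finite non-empty set $X$, put
\begin{equation}
\val(T,\sigma)=\frac1{|X|}\sum_{x\in X}f\big(\{w\in\cK: xw=x\}\big)\;,\qquad \val(T)=\sup_\sigma\val(T,\sigma)\;.
\end{equation}
It suffices to take the supremum over transitive actions. The subgroup tests of \cite{BCLV} are of this form, once one averages over their challenges, and $\val(T)$ is their sofic value.

\begin{nntheorem}[\cite{BCLV,BCV}]
No algorithm computes $\val(T)$ to any prescribed precision, given the test $T$.
\end{nntheorem}

\subsection{From a test to an action}

\paragraph{The base graph:} Let $P$ be a rectangle with $|\Sigma|$ square holes, so that $\pi_1(P)=\mathbb{F}_\Sigma$, and let $Y=P\times[0,1]^{D-2}$. As $D\geq3$, the boundary $\partial Y$ is connected and contains a copy of $P$. Thus there is a surjection
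\begin{equation}\label{eq:surj}
\pi_1(\partial Y\times S^1)\longrightarrow\mathbb{F}_\Sigma\times\mathbb{Z}\;.
\end{equation}
Triangulate $\partial Y$, divide $S^1$ into three edges, and take the flag graph of the product cell decomposition. Insert the two-vertex graph along one edge $e$ of color $0$. Call the result $B$, its size $p$, and the new white vertex $o$.

For each $s\in\Sigma$, choose a closed walk at $o$ whose image under \eqref{eq:surj} is $(s,0)$. One may assume that it avoids the edge of color $1$ at $o$, since that edge is parallel to the edge of color $2$. Let $w_s$ be the sequence of colors along this walk. All these data can be computed from $\Sigma$.

In an arbitrary graph, following the colors of $w_s$ defines a permutation of the vertices. Its inverse is obtained by following the reversed sequence. Thus $\mathbb{F}_\Sigma$ acts on the vertices of every graph.

\paragraph{Marks:} Fix $m\geq1$. In a graph with more than $4m$ vertices, a white vertex $x$ is a \textbf{mark} if:
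\begin{itemize}
\item[-] its edges of colors $2,\dots,D$ all end at the same vertex $\bar x$;
\item[-] there is a connected set $I_x$ of exactly $2m$ vertices, not containing $x$ or $\bar x$, whose only outgoing edges are the edges of color $1$ at $x$ and $\bar x$.
\end{itemize}
Smaller graphs have no marks. Whether $x$ is a mark depends only on a ball of computable radius around $x$.

\begin{lemma}\label{lem:marks}
The sets $I_x\cup\{x,\bar x\}$ belonging to distinct marks are disjoint.
\end{lemma}
\noindent{\bf Proof:} Let $x\neq y$ be marks. The pairs $\{x,\bar x\}$ and $\{y,\bar y\}$ are disjoint. Since $y$ and $\bar y$ are joined by an edge of color $2$, they lie both inside or both outside $I_x$.

Suppose that they lie outside. The set $I_x\cup\{x,\bar x\}$ is then connected and avoids $y$ and $\bar y$, so it is either contained in $I_y$ or disjoint from it. It is too large to be contained in $I_y$, and the claim follows. The same argument applies with $x$ and $y$ exchanged.

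In the remaining case, $y,\bar y\in I_x$ and $x,\bar x\in I_y$. Then no edge leaves $I_x\cup I_y$, so the graph has at most $4m$ vertices, a contradiction. \hfill$\Box$

\paragraph{The correction to the action:} Call a mark $x$ \textbf{regular} if, when one applies any word of $\cK$ to $x$ letter by letter, all the vertices reached are marks. Put $f_x=f(\{w\in\cK:xw=x\})$ if $x$ is regular, and $f_x=0$ otherwise. For rationals $\epsilon>0$ and $t\in[0,1]$, define
\begin{equation}
\Psi(G)=-\epsilon\, m\sum_{x\ \mathrm{mark}}(f_x-t)\;.
\end{equation}
This is an action, and it can be computed from $T$, $m$, $\epsilon$ and $t$. By Lemma \ref{lem:marks}, there are at most $|G|/m$ marks, so
\begin{equation}\label{eq:small}
|\Psi(G)|\leq\epsilon\,|G|\;.
\end{equation}

\begin{lemma}\label{lem:sound}
If $\val(T)\leq t$, then $\Psi(G)\geq0$ for every graph $G$.
\end{lemma}
\noindent{\bf Proof:} Let $X$ be the set of marks, which one may assume to be non-empty. Each $s\in\Sigma$ maps $X\cap Xs^{-1}$ injectively into $X$. Extend this map to a permutation of $X$. One obtains an action $\sigma$ on $X$ in which the words of $\cK$ move the regular marks exactly as they do in $G$. Since $f\geq0$, it follows that $\sum_xf_x\leq|X|\,\val(T,\sigma)\leq t|X|$. \hfill$\Box$

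\subsection{Spheres that pass a test}

\begin{lemma}\label{lem:complete}
Let $S_0$ be an action and $c=c(S_0)$. If $\val(T)>t+\theta$, then
\begin{equation}\label{eq:complete}
\kappa(S_0+\Psi)\geq\frac{\log Z_m(S_0)-c(p+1)+\epsilon\theta m}{m+p}\;.
\end{equation}
The same holds with $\kappa^0$ and $Z_m^0$ in place of $\kappa$ and $Z_m$.
\end{lemma}
\noindent{\bf Proof:} Choose a transitive action $\sigma$, on a set $X$, with $\val(T,\sigma)>t+\theta$. The corresponding cover $P_\sigma$ of $P$ is a connected orientable surface with boundary. It embeds in $\mathbb{R}^3$ with a product neighborhood, so $Y_\sigma=P_\sigma\times[0,1]^{D-2}$ has a PL embedding in $S^D$. Let $W$ be the closure of its complement.

Lift the triangulation of $\partial Y$ to $\partial Y_\sigma$. A PL triangulation of the boundary of a compact PL manifold extends to the whole manifold \cite{Armstrong}, so one may extend the lifted triangulation to $Y_\sigma$ and to $W$. Fix these two extensions. For every $L$, the cell complex
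\begin{equation}
Y_\sigma\;\cup\;\big(\partial Y_\sigma\times[0,3L]\big)\;\cup\;W
\end{equation}
is a PL sphere, since the middle part is a collar. Take its flag graph. Insert the two-vertex graph along every lift of $e$ in the middle part, and call the resulting sphere $G_L$.

Below, $O(1)$ denotes quantities bounded independently of $L$. Away from its two ends, $G_L$ coincides with the cover of $B$ associated to the action of $\mathbb{F}_\Sigma\times\mathbb{Z}$ on $X\times\mathbb{Z}$. One chooses the bipartition of $G_L$ accordingly. There are $\ell=|X|L+O(1)$ lifts of $o$, and $|G_L|=p\ell+O(1)$.

Now insert an arbitrary rooted sphere $H_x$ of size $m$ along the edge of color $1$ at each lift $x$ of $o$. This gives a sphere $G$ of size $n=(m+p)\ell+O(1)$. With a root fixed in $G_L$, different choices of the $H_x$ give different rooted spheres.

Every lift of $o$ is a mark of $G$, and there are no others. Indeed, a mark meets a multiple edge because $D\geq3$. By Lemma \ref{lem:flag}, any other mark would therefore lie in some $H_x$, which Lemma \ref{lem:marks} forbids.

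The walks $w_s$ avoid the $H_x$. Away from the ends, they move the marks as $\sigma$ moves $X$, and they preserve the coordinate in $\mathbb{Z}$. Consequently,
\begin{equation}
\Psi(G)=-\epsilon m\ell\,\big(\val(T,\sigma)-t\big)+O(1)\leq-\epsilon\theta m\ell+O(1)\;.
\end{equation}
On the other hand, \eqref{eq:local} gives $S_0(G)\leq c(p+1)\ell+\sum_xS_0(H_x)+O(1)$. Summing over the $H_x$, one finds
\begin{equation}
\log Z_n(S_0+\Psi)\geq\ell\,\big[\log Z_m(S_0)-c(p+1)+\epsilon\theta m\big]+O(1)\;.
\end{equation}
Divide by $n$ and let $L\to\infty$. For $\kappa^0$, one maximizes over the $H_x$ instead of summing. \hfill$\Box$

\medskip
The two caps $Y_\sigma$ and $W$ are responsible for the spherical topology, and nothing is known about their size. The length of the slab makes their cost vanish. In particular, the right-hand side of \eqref{eq:complete} does not depend on $\sigma$.

\begin{theorem}\label{th:three}
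Let $D\geq3$. Fix an action $S_0$ and a rational $\epsilon>0$, and consider the actions $S$ such that $|S(G)-S_0(G)|\leq\epsilon|G|$ for all $G$.
\begin{itemize}
\item[i)] No algorithm computes $\kappa^0(S)$ to any prescribed precision for all these actions.
\item[ii)] If the entropy bound holds, no algorithm computes $\kappa(S)$ to any prescribed precision for all these actions.
\end{itemize}
\end{theorem}
\noindent{\bf Proof:} Suppose that an algorithm as in ii) exists. Let a test $T$ and rationals $t\in[0,1]$ and $\theta>0$ be given.

As $m\to\infty$, the right-hand side of \eqref{eq:complete} tends to $\kappa(S_0)+\epsilon\theta$. It can be approximated from below, and $\kappa(S_0)$ is computable by assumption. One can therefore find an $m$ for which it exceeds $\kappa(S_0)+\epsilon\theta/2$. Construct $\Psi$ with this $m$. By \eqref{eq:small}, the algorithm applies to $S_0+\Psi$, and Lemmas \ref{lem:sound} and \ref{lem:complete} give
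\begin{equation}
\begin{array}{lcl}
\val(T)\leq t&\Longrightarrow&\kappa(S_0+\Psi)-\kappa(S_0)\leq0\;,\\[0.1cm]
\val(T)>t+\theta&\Longrightarrow&\kappa(S_0+\Psi)-\kappa(S_0)>\epsilon\theta/2\;.
\end{array}
\end{equation}
Computing this difference with error less than $\epsilon\theta/4$ certifies either that $\val(T)>t$ or that $\val(T)\leq t+\theta$. Letting $t$ run over the multiples of $\theta$ in $[0,1]$ determines $\val(T)$ to within $2\theta$. This contradicts the theorem of \cite{BCLV,BCV}. The proof of i) is identical, with $\kappa^0$ and $Z^0_m$ throughout. \hfill$\Box$

\medskip
The corrections $\Psi$ are uniformly small, but their range grows with the test. The theorem rules out a general method. It does not single out one action whose critical point is uncomputable.

\section{Dimension five and higher}
\label{sec:five}

In higher dimensions, no correction to the action is needed. We use Novikov's theorem in the following form.

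\begin{nntheorem}[Novikov, see \cite{VKF,Nab}]
Let $D\geq5$. There is an algorithm that associates to every Turing machine a smooth triangulation of a closed connected orientable $D$-manifold. This manifold is a PL sphere if the machine halts, and it is not simply connected otherwise.
\end{nntheorem}

The point is that the critical point is sensitive to every individual sphere, by an amount that can be bounded below in terms of the size of that sphere.

\subsection{Forbidding one sphere}

Let $K$ be a rooted flag graph of size $k$. A \textbf{copy} of $K$ in $G$ is the vertex set of $K$ in a presentation of $G$ as an insertion of $K$ along an edge of color $0$. One denotes by $Z_m^K$ the part of $Z_m$ that comes from graphs containing no copy of $K$.

\begin{lemma}\label{lem:pattern}
Consider any ensemble and any action with $\kappa<\infty$, and put $y=e^{-c(k+1)-\kappa k}$.
\begin{itemize}
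\item[i)] If the dual of $K$ is not simply connected, then $Z_m^K=Z_m$ for all $m$.
\item[ii)] If $K$ belongs to the ensemble, then for all $m\geq2k$
\begin{equation}\label{eq:pattern}
Z_m^K\leq(m+1)\,e^{\kappa m+c}\,(1+y)^{-m}\;.
\end{equation}
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} i) Suppose that a sphere $G$ contains a copy of $K$. Map $G$ to $K$ by sending everything outside the copy to the midpoint of the edge of $K$ that was cut. Each face of $G$ is sent to a face of $K$ or to a point. The outside is connected, so this map is surjective on fundamental groups, and it remains so once the faces are filled. Hence the dual of $K$ is simply connected.

ii) First, distinct copies $U$ and $U'$ in a graph with at least $4k$ vertices are disjoint. Suppose that they overlap. They have the same cardinality, so $U'$ splits $U$ into two non-empty parts. By Lemma \ref{lem:flag}, the subgraph induced on $U$ is connected and has no bridge. Thus both edges leaving $U'$ lie inside $U$. Likewise, both edges leaving $U$ lie inside $U'$. No edge then leaves $U\cup U'$, which has fewer than $4k$ vertices, a contradiction.

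Let $G$ be a rooted member of the ensemble, of size $m\geq2k$, with no copy of $K$. Choose a set $J$ of $j$ of its $m$ edges of color $0$, and insert $K$ along each of them. Any copy in the result, other than the inserted ones, is disjoint from them. It would then be a proper subset of the vertices of $G$ and already a copy in $G$. So there is no other copy, and $(G,J)$ can be recovered from the result.

By \eqref{eq:local}, each insertion raises the action by at most $c(k+1)$. Using \eqref{eq:sup}, one obtains
\begin{equation}
\binom mj\,e^{-c(k+1)j}\,Z_m^K\;\leq\;Z_{m+jk}\;\leq\;e^{\kappa(m+jk)+c}\;.
\end{equation}
Multiplying by $e^{-\kappa jk}$ and summing over $0\leq j\leq m$ gives \eqref{eq:pattern}. \hfill$\Box$

\subsection{The critical point}

\begin{theorem}\label{th:five}
Let $D\geq5$. For every action $S$, the critical point $\kappa(S)$ is either infinite or not computable. If it is finite, it is Turing equivalent to the halting problem.
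\end{theorem}
\noindent{\bf Proof:} Suppose that $\kappa$ is finite and that one has access to arbitrarily good approximations of it. Given a Turing machine, let $K$ be the flag graph of the triangulation provided by Novikov's theorem, rooted arbitrarily. Run two searches in parallel:
\begin{itemize}
\item[-] run the machine and wait for it to halt;
\item[-] look for an $m\geq2k$ and finitely many rooted members of the ensemble, of size $m$ and with no copy of $K$, whose total weight strictly exceeds the right-hand side of \eqref{eq:pattern}.
\end{itemize}
The second search is effective. The ensemble can be listed, copies can be detected, and a strict inequality can be verified from approximations.

If the machine halts, then $K$ belongs to the ensemble, and by Lemma \ref{lem:pattern} ii) the second search never succeeds. If it does not halt, then $Z_m^K=Z_m=e^{\kappa m+o(m)}$ by Lemma \ref{lem:pattern} i). Since $y>0$, the second search then succeeds. Exactly one search terminates, and this decides the halting problem.

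Conversely, by \eqref{eq:sup}, $\kappa$ is the supremum of a set of rationals that can be listed by an algorithm. It can therefore be computed from the halting problem. \hfill$\Box$

\medskip
In particular, the exponential growth constant of the number of colored $D$-spheres, if finite, is transcendental. For rooted melonic graphs, this constant is the rational number $(D+1)^{D+1}/D^D$. Combining the theorem with Lemma \ref{lem:density} gives a local observable of the kind envisaged in \cite{GH}.

\begin{corollary}\label{cor:melons}
Let $D\geq5$ and assume the entropy bound. For the Einstein--Hilbert action at any rational coupling, and in particular for uniformly random spheres, the density of elementary melons converges to a number that is not computable.
\end{corollary}

\subsection{An ensemble without the entropy hypothesis}

Let $d=2D+1$. Call a graph \textbf{thin} if each of its subgraphs with $s$ vertices has treewidth at most $A\,s^{1-1/d}$. Here $A\geq2$ is a sufficiently large integer depending only on $D$. This is a decidable condition. Melonic graphs are thin, and so are suitable fine triangulations of all smooth manifolds, as the following proof shows.

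\begin{theorem}\label{th:thin}
Let $D\geq5$. The thin spheres form an ensemble. For every action, its critical point is finite and Turing equivalent to the halting problem.
\end{theorem}
\noindent{\bf Proof:} \emph{Closure under insertion.} Consider a subgraph of $G\circ H$. If it contains at most one of the two new edges, that edge is a bridge and the treewidth bound is inherited. Otherwise, take tree decompositions of the subgraphs of $G$ and $H$ induced on its vertices. They have bags containing $\{u,\bar u\}$ and $\{v,\bar v\}$ respectively. Joining these through the two bags $\{u,\bar u,\bar v\}$ and $\{\bar u,\bar v,v\}$ gives a tree decomposition of the required width.

\emph{Finiteness.} Consider a class of simple graphs that is closed under induced subgraphs and has balanced separators of size $O(s^{1-\delta})$, for some $\delta>0$. Such a class has at most $C^s s!$ members on $s$ labelled vertices \cite{DN}. This applies to the simple graphs underlying thin graphs and their subgraphs. The degrees are bounded, so colors and multiplicities contribute only an exponential factor. A rooted graph has no automorphisms, so there are exponentially many rooted thin spheres of a given size.

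\emph{Uncomputability.} A closed smooth $D$-manifold embeds in $\mathbb{R}^d$. For all small $h$, Whitney's construction \cite{Whitney,BKW} gives a smooth triangulation of it such that the simplices have diameter at most $Ch$ and at most $C$ of them meet any cube of side $h$. The constant $C$ depends only on $D$. Its flag graph is thus drawn in $\mathbb{R}^d$ with edges of length $O(h)$ and with $O(1)$ vertices per cube. By the geometric separator theorem \cite{MTTV}, its subgraphs with $s$ vertices have balanced separators, and hence treewidth, of size $O(s^{1-1/d})$. This fixes $A$.

Smooth triangulations of the same manifold are PL homeomorphic. Starting from Novikov's triangulation, a search through Pachner moves therefore finds a triangulation whose flag graph $K$ is thin. This $K$ belongs to the ensemble if the machine halts, and its dual is not simply connected otherwise. These are the only properties of $K$ used in the proof of Theorem \ref{th:five}. \hfill$\Box$

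\medskip
For $D=4$, the same two searches give a conditional statement. If $\kappa(S)$ is finite and computable for even one action, then there is an algorithm that distinguishes the PL four-sphere from every closed orientable four-manifold that is not simply connected.

\appendix

\section{Proof of Lemma \ref{lem:density}}
\label{app:density}

Write $\EE_n$ for the expectation at size $n$, and put $\mu_n=\EE_n[M]/n$ and $\lambda=e^{aD(D-1)/2}$.

For $n\geq2$, inserting the two-vertex graph is a bijection from spheres of size $n-1$ with a distinguished edge to spheres of size $n$ with a distinguished elementary melon. It adds $D(D-1)/2$ faces. There are $D+1$ edges at the root, so the first family has total weight $(D+1)Z_{n-1}$. The second has total weight $Z_n\EE_n[M]/n$. Hence
\begin{equation}\label{eq:ratio}
\mu_n=(D+1)\,\lambda\,\frac{Z_{n-1}}{Z_n}\;.
\end{equation}
By Lemma \ref{lem:fekete}, for fixed $0<\alpha<\beta$, the average of $\log\mu_j$ over $\alpha n\leq j\leq\beta n$ tends to $\log\mu$.

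Next, let $n\geq3$. Draw a sphere of size $n$ with a distinguished elementary melon according to its weight, and remove that melon. By the same bijection, the result has the law of the random sphere of size $n-1$. Distinct elementary melons are disjoint, so all the others survive. Therefore
\begin{equation}\label{eq:second}
\EE_n[M]\;\leq\;\frac{\EE_n[M^2]}{\EE_n[M]}\;\leq\;\EE_{n-1}[M]+1\;.
\end{equation}
Fix $0<\delta<1$. For large $n$, iterating \eqref{eq:second} gives
\begin{equation}
\mu_j\geq\mu_n-\delta\quad\text{for }(1-\delta)n\leq j\leq n\;,\qquad
\mu_j\leq\mu_n+\delta\quad\text{for }n\leq j\leq(1+\delta)n\;.
\end{equation}
Comparing with the averages of $\log\mu_j$ over these two intervals, one finds $\limsup\mu_n\leq\mu+\delta$ and $\liminf\mu_n\geq\mu-\delta$. Thus $\mu_n\to\mu$. Finally, \eqref{eq:second} now gives $\EE_n[M^2]/n^2\to\mu^2$, so the variance of $M/n$ tends to zero. \hfill$\Box$

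\begin{thebibliography}{99}

\bibitem{ADJ} J.~Ambj{\o}rn, B.~Durhuus and T.~Jonsson, \emph{Three-dimensional simplicial quantum gravity and generalized matrix models}, Mod. Phys. Lett. A \textbf{6} (1991) 1133.

\bibitem{BGRR} V.~Bonzom, R.~Gurau, A.~Riello and V.~Rivasseau, \emph{Critical behavior of colored tensor models in the large $N$ limit}, Nucl. Phys. B \textbf{853} (2011) 174.

\bibitem{GR} R.~Gurau and J.~P.~Ryan, \emph{Melons are branched polymers}, Ann. Henri Poincar\'e \textbf{15} (2014) 2085, arXiv:1302.4386.

\bibitem{DJ} B.~Durhuus and T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nucl. Phys. B \textbf{445} (1995) 182.

\bibitem{Gromov} M.~Gromov, \emph{Spaces and questions}, Geom. Funct. Anal., Special Volume (2000) 118.

\bibitem{CP} G.~Chapuy and G.~Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, arXiv:1807.01022.

\bibitem{DP} B.~Durhuus and M.~Pavelka, \emph{Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

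\bibitem{GH} R.~Geroch and J.~B.~Hartle, \emph{Computability and physical theories}, Found. Phys. \textbf{16} (1986) 533.

\bibitem{NB} A.~Nabutovsky and R.~Ben-Av, \emph{Noncomputability arising in dynamical triangulation model of four-dimensional quantum gravity}, Commun. Math. Phys. \textbf{157} (1993) 93.

\bibitem{CPW} T.~Cubitt, D.~Perez-Garcia and M.~Wolf, \emph{Undecidability of the spectral gap}, Nature \textbf{528} (2015) 207.

\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky and T.~Vidick, \emph{The Aldous--Lyons conjecture I: Subgroup tests}, arXiv:2408.00110.

\bibitem{BCV} L.~Bowen, M.~Chapman and T.~Vidick, \emph{The Aldous--Lyons conjecture II: Undecidability}, arXiv:2501.00173.

\bibitem{VKF} I.~A.~Volodin, V.~E.~Kuznetsov and A.~T.~Fomenko, \emph{The problem of discriminating algorithmically the standard three-dimensional sphere}, Russian Math. Surveys \textbf{29}:5 (1974) 71.

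\bibitem{Nab} A.~Nabutovsky, \emph{Einstein structures: existence versus uniqueness}, Geom. Funct. Anal. \textbf{5} (1995) 76.

\bibitem{Kesten} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963) 960.

\bibitem{FGG} M.~Ferri, C.~Gagliardi and L.~Grasselli, \emph{A graph-theoretical representation of PL-manifolds: a survey on crystallizations}, Aequationes Math. \textbf{31} (1986) 121.

\bibitem{Pachner} U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. \textbf{12} (1991) 129.

\bibitem{Tutte} W.~T.~Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963) 249.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. \textbf{9} (1980) 615.

\bibitem{Armstrong} M.~A.~Armstrong, \emph{Extending triangulations}, Proc. Amer. Math. Soc. \textbf{18} (1967) 701.

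\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norine, \emph{Small graph classes and bounded expansion}, J. Combin. Theory Ser. B \textbf{100} (2010) 171.

\bibitem{Whitney} H.~Whitney, \emph{Geometric Integration Theory}, Princeton University Press (1957), Chapter IV.

\bibitem{BKW} J.-D.~Boissonnat, S.~Kachanovich and M.~Wintraecken, \emph{Triangulating submanifolds: an elementary and quantified version of Whitney's method}, Discrete Comput. Geom. \textbf{66} (2021) 386.

\bibitem{MTTV} G.~L.~Miller, S.-H.~Teng, W.~Thurston and S.~A.~Vavasis, \emph{Separators for sphere-packings and nearest neighbor graphs}, J. ACM \textbf{44} (1997) 1.

\end{thebibliography}

\end{document}
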